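\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Polyharmonic operators with terms of order less than $3m/2$]{An inverse boundary value problem for the polyharmonic operator with perturbations of order less than $3m/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

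\begin{document}

\begin{abstract}
We study the operator $(-\Delta)^m+\sum_{|\alpha|\le k}A_\alpha D^\alpha$ in a bounded domain of $\R^n$, $n\ge3$, with smooth complex coefficients and any $k<3m/2$. We prove that the Cauchy data determine every coefficient in the region that can be reached from outside without meeting the terms of order greater than $m$. In particular, a perturbation of order at most $m$ is determined among all smooth perturbations of order less than $3m/2$. For $m=3$ this range is optimal.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $n\ge3$ and $m\ge2$, and let $\Omega\subset\R^n$ be a bounded domain whose boundary is smooth and connected. We consider
\begin{equation}\label{op}
\Lc(x,D)=(-\Delta)^m+\sum_{|\alpha|\le k}A_\alpha(x)D^\alpha,\qquad D=-i\nabla,\quad A_\alpha\in C_c^\infty(\R^n,\C).
\end{equation}
The boundary measurements are encoded in the Cauchy data set
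\[
\Cc(\Lc)=\big\{(u,\p_\nu u,\dots,\p_\nu^{2m-1}u)|_{\p\Omega}:\ u\in H^{2m}(\Omega),\ \Lc u=0\text{ in }\Omega\big\}.
\]
If the Navier problem, in which $f_j=(-\Delta)^ju|_{\p\Omega}$ is prescribed for $0\le j<m$, is uniquely solvable, one also has the Dirichlet-to-Neumann map
\[
\mathcal N(f_0,\dots,f_{m-1})=\big(\p_\nu(-\Delta)^ju|_{\p\Omega}\big)_{0\le j<m}.
\]
The inverse problem is to find the coefficients $A_\alpha$ from these data.

Krupchyk, Lassas and Uhlmann proved uniqueness for $k=1$ \cite{KLU1,KLU2}, and Ghosh and Krishnan treated certain isotropic terms of higher order \cite{GK}. Our starting point is the theorem of Bhattacharyya and Ghosh \cite{BG1}, which gives uniqueness for $k=2$, under an isotropy assumption if $m=2$. They later treated anisotropic second order terms for $m=2$ \cite{BG2}. Bhattacharyya, Krishnan and Sahoo \cite{BKS} reached $k=m$, with partial data, when the term of order $m$ contains the Laplacian as a factor. See also \cite{BK} for local data and \cite{BFG} for rough coefficients.

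In all these results both operators have $k\le m$. The reason is that complex geometric optics solutions come from a Carleman estimate that gains one derivative for each Laplacian. Beyond order $m$, Sahoo and Salo \cite{SS} proved that the linearization at $(-\Delta)^m$ is injective for $k\le2m-2$. One cannot go further: for $\phi\in C_c^\infty(\Omega)$ the operator $e^{-\phi}\Lc e^{\phi}$ has the same Cauchy data as $\Lc$, and differs from it by an operator of order $2m-1$.

Here we treat the nonlinear problem with general terms of order greater than $m$. Put
\[
\Sigma(\Lc)=\bigcup_{|\alpha|>m}\supp A_\alpha,\qquad \Oc(\Lc)=\text{the unbounded component of }\R^n\setminus\Sigma(\Lc).
\]

\begin{theorem}\label{main}
Let $n\ge3$, $m\ge2$ and $k<3m/2$. Let $\Lc$ and $\wt\Lc$ be operators of the form \eqref{op} whose coefficients $A_\alpha$ and $\wt A_\alpha$ agree outside $\Omega$. If $\Cc(\Lc)=\Cc(\wt\Lc)$, then $\Oc(\Lc)=\Oc(\wt\Lc)$, and
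\[
A_\alpha=\wt A_\alpha\quad\text{in }\Oc(\Lc)\quad\text{for all }|\alpha|\le k .
\]
\end{theorem}

No smallness, analyticity or algebraic structure is assumed. When $\Sigma(\Lc)$ is empty we obtain global uniqueness.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{main}, suppose that $\Lc-(-\Delta)^m$ has order at most $m$. Then $\wt\Lc=\Lc$.
\end{corollary}

Thus, for smooth coefficients, the theorem of \cite{BG1} remains true if the first perturbation has any order up to $m$, and nothing is known about the second except that its order is less than $3m/2$. In particular, no nonzero smooth perturbation of order less than $3m/2$ supported in $\overline\Omega$ is invisible. The order $m+1$ is allowed for every $m\ge3$. For $m=3$ the range is $k\le4=2m-2$, which is optimal by the example above.

\begin{remark}
The natural conjecture is that Corollary \ref{cor} holds for all $k\le2m-2$. We do not prove this when $3m/2\le k\le 2m-2$, a range that is nonempty for $m\ge4$. We make no claim about the coefficients outside $\Oc(\Lc)$. We also require more regularity than \cite{BG1}.
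\end{remark}

The traces of $(-\Delta)^ju$ and $\p_\nu(-\Delta)^ju$, $0\le j<m$, determine those of $\p_\nu^ju$, $0\le j<2m$. This gives the following reformulation.

\begin{corollary}
Theorem \ref{main} and Corollary \ref{cor} hold with the hypothesis $\mathcal N=\wt{\mathcal N}$ in place of $\Cc(\Lc)=\Cc(\wt\Lc)$, provided these maps are defined. The same is true of the Dirichlet-to-Neumann maps for the Dirichlet boundary conditions.
\end{corollary}

The proof uses no complex geometric optics solutions. We adapt the strategy of OpenAI's solution of the anisotropic Calder\'on problem \cite{OAI}, as described and simplified by C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} for second order operators. The following ideas come from those papers:
\begin{itemize}
\item a mixed Green kernel, continued towards the diagonal and estimated on shrinking spheres (in \cite{OAI}, by spherical harmonics);
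\item a regularized power as the radius of the spheres, with a bootstrap in the regularization parameter;
\item an operator identity for the cutoff errors, and the use of their moments \cite[(1.11)]{CFKU}.
\end{itemize}
Carleman weights that depend on the degree of a spherical harmonic also occur in \cite{PS}.

Two further ingredients are needed here. The first is a Carleman estimate in two variables that gains almost $3/2$ derivatives for each Laplacian and can be iterated (Proposition \ref{two}). The second is a finite type argument for moments of arbitrarily high order (Proposition \ref{moments}). Together they show that if $\wt\Lc-\Lc$ is bounded by a fixed power of the radius, then it is bounded by every power. This smallness is what allows us to absorb the terms of order greater than $m$.

Section \ref{S2} contains the Carleman estimates and the construction of the kernel. In Section \ref{S3} we derive the operator identity and prove Theorem \ref{main}.

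\section{Carleman estimates and the mixed kernel}\label{S2}

We may assume $m\le k<3m/2$. Note that $k\le2m-2$. We call an operator \emph{admissible} if it is the sum of $\Delta^m$ and an operator of order at most $k$ with smooth coefficients on $\R^n$. The transpose $P^t$ of an admissible operator $P$ is admissible. By Protter's theorem \cite{Pr}, which allows lower order terms up to order $[3m/2]$, admissible operators have the \emph{unique continuation property}: a solution on a connected open set that vanishes on a nonempty open subset vanishes identically. We write $B_R=\{|x|<R\}$ and use the same letter for an operator and its kernel.

\subsection{Interior Carleman estimates}
Fix $\sigma$ with $2(k-m)/m<\sigma<1$.

\begin{proposition}\label{one}
Let $P$ be admissible and let $\mathcal B$ be a ball. There are $C,\lambda_0$ such that the following hold for $\lambda\ge\lambda_0$ and $|\omega|=1$.
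\begin{enumerate}
\item[(a)] Every $u\in H_0^{2m}(\mathcal B)$ satisfies
\begin{equation}\label{carl}
\sum_{|\beta|\le2m}\|e^{\lambda\omega\cdot x}\p^\beta u\|_{L^2(\mathcal B)}\le e^{C\lambda^\sigma}\|e^{\lambda\omega\cdot x}Pu\|_{L^2(\mathcal B)}.
\end{equation}
\item[(b)] For each $g\in L^2(\mathcal B)$ the equation $Pu=g$ has a solution $u\in H^{2m}(\mathcal B)$ satisfying \eqref{carl}.
\item[(c)] There is a bounded operator $G:L^2(\mathcal B)\to H^{2m}(\mathcal B)$ with $PG=I$, and with $GP=I$ on $H^{2m}_0(\mathcal B)$. It is pseudodifferential of order $-2m$ in $\mathcal B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varphi=\lambda\omega\cdot x+\lambda^\sigma|x|^2/2$ and $V=e^\varphi u$. Splitting $e^\varphi\Delta e^{-\varphi}$ into its symmetric and antisymmetric parts gives
\[
\|e^\varphi\Delta u\|^2\ge\|(\Delta+|\nabla\varphi|^2)V\|^2+4\lambda^\sigma\big(\|\nabla V\|^2+\||\nabla\varphi|V\|^2\big).
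\]
Since $|\nabla\varphi|\asymp\lambda$, we get $\lambda^{1+\sigma/2}\sum_{|\beta|\le2}\lambda^{-|\beta|}\|e^\varphi\p^\beta u\|\le C\|e^\varphi\Delta u\|$. Applying this to derivatives of $u$ and iterating,
\[
\lambda^{m+m\sigma/2}\sum_{|\beta|\le2m}\lambda^{-|\beta|}\|e^\varphi\p^\beta u\|\le C\|e^\varphi\Delta^mu\|.
\]
As $k<m+m\sigma/2$, we may replace $\Delta^m$ by $P$. This proves (a).

For (b), extend $g$ by zero to a larger ball. The Hahn--Banach theorem and (a) for $P^t$ and $-\omega$ give a solution with the weighted $L^2$ bound. Interior estimates on balls of radius $1/\lambda$ bound its derivatives.

By (a), $P$ is injective on $H_0^{2m}(\mathcal B)$ and has closed range in $L^2$. Let $G$ be its inverse on this range. On the orthogonal complement let $G$ be any bounded right inverse of $P$, which exists by (b). If $G_1$ is a properly supported parametrix, then $(P_x+P_y^t)(G-G_1)$ is smooth. The operator $P_x+P_y^t$ is elliptic, so $G-G_1$ is smooth. This proves (c).
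\end{proof}

\subsection{Construction of the mixed kernel}
Let $P$ and $L$ be admissible, and put $f=L-P=\sum f_\alpha\p^\alpha$. We assume:
\begin{enumerate}
\item[(H1)] The coefficients of $f$ are supported in $\overline{B_1}$.
\item[(H2)] If $Pv=0$ near $\overline{B_1}$, there is $u\in H^{2m}(\R^n)$, supported in $\overline{B_1}$, with $Lu=-fv$.
\end{enumerate}
Let $G$ be the operator of Proposition \ref{one}(c) for $P$ on $B_4$, and put $a_0=\sigma/(1-\sigma)$.

\begin{proposition}\label{kernel}
There is a function $E(x,y)$, smooth for $x\ne y$ in $B_4\times B_4$ and zero for $|x|\ge1$, such that off the diagonal
\begin{equation}\label{eqE}
L_xE=-f_xG,\qquad P^t_yE=0 .
\end{equation}
Moreover, for all $\beta$,
\begin{equation}\label{growth}
|\p^\beta E(x,y)|\le C_\beta\exp\big(C_\beta|x-y|^{-a_0}\big),\qquad x,y\in B_3 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\omega$, and let $\|\cdot\|_\lambda$ be the norm of $L^2(B_4,e^{2\lambda\omega\cdot x}dx)$. Let $R_\lambda$ be the orthogonal projection in this space onto $LH_0^{2m}(B_4)$, followed by $L^{-1}$. By \eqref{carl}, $\|R_\lambda g\|_\lambda\le e^{C\lambda^\sigma}\|g\|_\lambda$. Put $E_\lambda=-R_\lambda fG$. This operator has two properties.
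\begin{enumerate}
\item[(i)] $E_\lambda Pu=-R_\lambda fu$ for $u\in H_0^{2m}(B_4)$.
\item[(ii)] If $g$ vanishes near $\overline{B_1}$, then $E_\lambda g$ is the function given by (H2) for $v=Gg$. It does not depend on $\lambda$ or $\omega$.
\end{enumerate}
Given $g\in L^2(B_4)$, solve $Pu=g$ by Proposition \ref{one}(b). Take $\chi\in C_c^\infty(B_4)$ equal to $1$ near $\overline{B_1}$. Then $g-P(\chi u)$ vanishes near $\overline{B_1}$, so (i) and (ii) give $(E_{\lambda+1}-E_\lambda)g=-(R_{\lambda+1}-R_\lambda)fu$. Hence
\[
\|(E_{\lambda+1}-E_\lambda)g\|_\lambda\le e^{C\lambda^\sigma}\|g\|_\lambda .
\]

Let $X,Y\subset B_4$ be balls with $\omega\cdot(x-y)\ge h>0$ on $X\times Y$. As operators from $L^2(Y)$ to $L^2(X)$, both $E_{\lambda+1}-E_\lambda$ and $R_\lambda$ have norm at most $e^{-\lambda h+C\lambda^\sigma}$. So $E_{\lambda_0+j}$ converges there as $j\to\infty$, and the limit has norm at most $C\exp(Ch^{-a_0})$. These limits define a distribution $E^\omega$ on $\{\omega\cdot(x-y)>0\}$. By (i), $P_y^tE^\omega=0$.

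Test $L_xE^\omega+f_xG$ in $x$ against a function supported in $X$. The result solves $P^t_y(\cdot)=0$ in the convex set $\{y\in B_4:\omega\cdot y<\inf_X\omega\cdot x\}$, and by (ii) it vanishes for $|y|>1$. By unique continuation it is zero. So $E^\omega$ satisfies \eqref{eqE}, and it is smooth by ellipticity of $L_x+P_y^t$.

For fixed $x$, the functions $E^\omega(x,\cdot)$ and $E^{\omega'}(x,\cdot)$ have a convex common domain. If it is nonempty, it contains points with $|y|>1$, where they agree by (ii). By unique continuation they agree throughout, and so the $E^\omega$ define one function $E$. If $|x|>1$, then $E(x,y)=0$ for $|y|>1$ by (ii), and hence for all $y\ne x$. Finally, \eqref{growth} follows from the operator norm bound and interior estimates for $L_x+P_y^t$ on balls of radius $|x-y|/8$.
\end{proof}

\subsection{An estimate on moving spheres}
Fix a smooth nonincreasing function $\theta_1$ with $\theta_1(t)=1$ for $t\le0$ and $\theta_1(t)=1/t$ for $t\ge2$. Put $\theta(t)=\exp\int_0^t\theta_1$. Then $\theta(t)=e^t$ for $t\le0$, and $\theta(t)\asymp1+t$ for $t\ge0$. For $0<s\le\delta\le1/4$ and small $\ve>0$ define
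\[
d=1-|x|^2,\quad \theta_s=s\,\theta\Big(\frac{d-\delta}s\Big),\quad \kappa=\frac1s\,\theta_1\Big(\frac{d-\delta}s\Big),\quad r=\ve\theta_s^3,\quad\gamma=-\log r .
\]
Direct differentiation shows that on $B_2$
\begin{equation}\label{rad}
\kappa\ge c,\quad|\p^\beta\kappa|\le C_\beta\kappa^{1+|\beta|},\quad\nabla\gamma=6\kappa x,\quad\gamma''\ge6\kappa I,\quad r\kappa^3\le C\ve .
\end{equation}
Here and in the rest of this section, constants are independent of $s,\delta,\ve$ and of the large parameter $\tau$ used below.

Let $\Hc_l$ be the space of homogeneous harmonic polynomials of degree $l$ in $w\in\R^n$. We identify them with their restrictions to $\mathbb S^{n-1}$. Put $\mu_l=2l+n-2$, and give $\Hc_l$ the norm $|Y|^2_\Hc=\mu_l\int_{\mathbb S^{n-1}}|Y|^2$. Define $Z_j:\Hc_l\to\Hc_{l+1}$ by
\[
Z_jY=\mu_lw_jY-|w|^2\p_jY .
\]
On the sphere, $w_jY=\mu_l^{-1}(Z_jY+\p_jY)$. It follows that $Z_j^*=\p_j$ and $\|Z_j\|\le C(l+1)$. A direct computation on $\Hc_l$ gives
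\begin{equation}\label{alg}
[Z_j^*,Z_i]=\mu_l\delta_{ij}+2M_{ij},\qquad \sum_jZ_jZ_j^*=l\mu_{l-1},
\end{equation}
where $M_{ij}=w_i\p_j-w_j\p_i$. Recall also that $\sum_{i<j}|M_{ij}Y|_\Hc^2=l(l+n-2)|Y|_\Hc^2$.

\begin{lemma}\label{pestov}
Fix $N\in\frac12+\mathbb Z$, $N>2$. Let $\tau\ge N$, and let $\ve\tau$ be sufficiently small. For a constant $t\le1$ put
\[
\rho=e^tr(x),\qquad\psi_l=\tau|x|^2+(N-l)\log\rho .
\]
Let $\beta_l:\R^n\to\Hc_l$ be supported in $\overline{B_1}$ and zero for $l<N$, and let $\sum e^{\psi_l}\beta_l$ be smooth on $\R^n\times\mathbb S^{n-1}$. Then, with norms in $L^2(\R^n;\Hc_l)$,
\[
\sum_ll^2(\tau+l)\|e^{\psi_l}\beta_l\|^2\le C\sum_l\|e^{\psi_l}(\Delta\beta_{l+1}+2Z\cdot\nabla\beta_l)\|^2 .
\]
\end{lemma}

\begin{proof}
Put $V_l=e^{\psi_l}\beta_l$, $D_l=\nabla-\nabla\psi_l$ and $\Delta_l=D_l\cdot D_l$. The sum on the right is
\[
\mathcal Q=\sum_l\|\rho\Delta_{l+1}V_{l+1}+2Z\cdot D_lV_l\|^2 .
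\]
Subtracting the nonnegative quantity $\sum_l\|\rho\Delta_l^*V_l+2Z^*\cdot D_{l+1}^*V_{l+1}\|^2$, we find that $\mathcal Q\ge\sum_{l>N}(4\,\mathrm I_l+\mathrm{II}_l+4\,\mathrm{III}_l)$, where
\begin{align*}
\mathrm I_l&=\|Z\cdot D_lV_l\|^2-\|Z^*\cdot D_l^*V_l\|^2,\\
\mathrm{II}_l&=\|\rho\Delta_lV_l\|^2-\|\rho\Delta_l^*V_l\|^2,\\
\mathrm{III}_l&=\Re\sum_j\big((D_{l,j}^*\,\rho\,\Delta_{l+1}-\Delta_l\,\rho\,D^*_{l+1,j})V_{l+1},\,Z_jV_l\big).
\end{align*}

\emph{The main term.} We drop the index $l$ from $V$, $D$ and $\psi$. Since $[D_i,D_j^*]=-2\p_i\p_j\psi$, \eqref{alg} gives
\[
\mathrm I_l=\mu_l\|DV\|^2+2\sum_{i,j}(M_{ij}D_iV,D_jV)+2\sum_{i,j}\big((\p_i\p_j\psi)Z_j^*V,Z_i^*V\big).
\]
By \eqref{rad}, $\psi''\ge c(\tau+l)I$. So the last sum is at least $cl^2(\tau+l)\|V\|^2$, and
\[
\|DV\|^2=\|\nabla V\|^2+\||\nabla\psi|V\|^2+\int\Delta\psi\,|V|^2\ge\|\nabla V\|^2+\||\nabla\psi|V\|^2 .
\]
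In the middle sum, the terms $\sum(M_{ij}\p_iV,\p_jV)$ and $\sum(\p_i\psi\,M_{ij}V,\p_j\psi\,V)$ vanish by antisymmetry, the first after integration by parts. For $\xi\in\R^n$, rotation invariance gives
\[
\sum_j\Big|\sum_i\xi_iM_{ij}V\Big|^2\le l(l+n-2)|\xi|^2|V|^2\le\tfrac14\mu_l^2|\xi|^2|V|^2 .
\]
So each of the two remaining terms is at most $\frac12\mu_l\int|\nabla\psi||V||\nabla V|$ in modulus. Altogether,
\begin{equation}\label{mainterm}
\mathrm I_l\ge\mu_l\int\big(|\nabla V_l|-|\nabla\psi_l||V_l|\big)^2dx+cl^2(\tau+l)\|V_l\|^2 .
\end{equation}

\emph{The error terms.} Put $\Lambda=\tau+l\kappa$. Let $\mathcal S^j$ be the class of scalar operators $\sum_{|\alpha|\le j}c_\alpha\p^\alpha$ with $|\p^\beta c_\alpha|\le C_\beta\Lambda^{j-|\alpha|}\kappa^{|\beta|}$. Then $\mathcal S^i\mathcal S^j\subset\mathcal S^{i+j}$ and $[\mathcal S^i,\mathcal S^j]\subset\kappa\mathcal S^{i+j-1}$. By \eqref{rad}, each of the functions $h=\rho,\kappa,\Lambda$ satisfies $|\p^\beta h|\le C_\beta h\kappa^{|\beta|}$. Moreover, $D_l\in\mathcal S^1$ and $D_{l+1}-D_l\in\kappa\mathcal S^0$.

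The operator in $\mathrm{III}_l$ is a difference of two products of the same factors, up to their order and the shift of $l$. It therefore lies in $\rho\kappa\mathcal S^2$.

Next write $\Delta_l=T_1+T_2$, where $T_1=\Delta+|\nabla\psi_l|^2\in\mathcal S^2$ is symmetric and $T_2\in\Lambda\mathcal S^1$ is antisymmetric. Then
\[
\mathrm{II}_l=2\big((T_1\rho^2T_2-T_2\rho^2T_1)V_l,V_l\big).
\]
The operator here lies in $\rho^2\kappa\Lambda\mathcal S^2$, and $\rho\Lambda\le Cl$. One integration by parts now gives
\[
|\mathrm{II}_l|+|\mathrm{III}_l|\le Cl\sum_{i=l}^{l+1}\int\rho\kappa\big(|\nabla V_i|^2+\Lambda^2|V_i|^2\big)dx .
\]
We have $|\nabla V_i|^2\le2(|\nabla V_i|-|\nabla\psi_i||V_i|)^2+C\Lambda^2|V_i|^2$. Also, by \eqref{rad},
\[
\rho\kappa\le C\ve,\qquad l\rho\kappa\Lambda^2\le C\ve(l\tau^2+l^3)\le C\ve\tau\,l^2(\tau+l).
\]
Hence \eqref{mainterm} absorbs the errors when $\ve\tau$ is small.
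\end{proof}

\subsection{A Carleman estimate in two variables}
Since $k-m<m/2$, we can fix $0<b<1/2$ and $a>a_0$ with
\begin{equation}\label{ab}
(k-m)(1+1/a)\le bm .
\end{equation}
Put $\eta=1/2-b$. Fix a smooth nonincreasing function $\Theta(t)$ equal to $e^{-at}$ for $t\le-1$ and to $1$ for $t\ge0$. For $x\ne y$ put
\[
\rho=|x-y|,\qquad t=\log\frac{\rho}{r(x)},\qquad\Xi=\frac{\Theta(t)}\rho,\qquad W_{N,q}=e^{\tau|x|^2}\rho^{N+n/2-2}\,\Theta^qe^{-\Theta},
\]
where $N\in\frac12+\mathbb Z$ and $q\in\R$. For a weight $W$ let
\[
\|U\|_{W,j}=\sum_{|\beta|\le j}\|W\Xi^{-|\beta|}\p^\beta_{x,y}U\|_{L^2(\R^{2n})} .
\]

\begin{proposition}\label{two}
Fix $N>2$, $q$ and $j\ge2$, and let $W=W_{N,q}$. Let $\tau\ge N$, and let $\ve\tau$ be sufficiently small. Suppose that $U(x,y)$ is smooth for $x\ne y$, is supported in $\{|x|\le1,\ \rho\le1/\tau\}$, and satisfies bounds of the form \eqref{growth}. Then
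\begin{equation}\label{twoest}
\tau^\eta\|U\|_{\Theta^{1+b}W,\,j+2}\le C\big(\|\Delta_xU\|_{\rho W,\,j}+\|\Delta_yU\|_{\rho W,\,j}\big).
\end{equation}
\end{proposition}

\begin{proof}
All norms are finite, and no boundary terms arise at $\rho=0$, because $a>a_0$. Let $\mathcal F$ be the sum of the two norms on the right of \eqref{twoest} with $j=2$.

\emph{Step 1: reduction to $L^2$.} For $|x|\le2$ and $\rho\le2/\tau$, the logarithmic gradients of $\Xi$ and of the weights are $O(\Xi)$. Here we use that $\kappa\le C/\rho$ where $\Theta'\ne0$. Interior estimates for $\Delta_x+\Delta_y$ on balls of radius $c/\Xi$ therefore give
\[
\|U\|_{\Theta^{1+b}W,\,j+2}\le C\|(\Delta_x+\Delta_y)U\|_{\rho^2\Theta^{b-1}W,\,j}+C\|\Theta^{1+b}WU\| .
\]
As $\tau^\eta\rho\le1$, it remains to prove
\begin{equation}\label{goal}
\tau^\eta\|\Theta^{1+b}WU\|\le C\mathcal F .
\end{equation}

From now on we use the variables $x$ and $w=y-x=\rho\omega$. The symbols $\nabla$ and $\Delta$ act in $x$ at fixed $w$, and $\p_t=\rho\p_\rho$ acts at fixed $x$. A subscript $l$ denotes the spherical harmonic component of degree $l$ in $\omega$. Put
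\[
F=\Delta_yU,\qquad F'=\Delta_xU-\Delta_yU=\Delta U-2\nabla\cdot\nabla_wU,
\]
and define $S=\sum S_l$ by $S_l=(\p_t+l+n-2)U_l$. In polar coordinates one finds
\begin{equation}\label{polar}
(\p_t-l)S_l=\rho^2F_l,\qquad\p_{w_j}U=\rho^{-1}(\omega_jS-Z_jU).
\end{equation}

\emph{Step 2: radial estimates.} Fix $x$. We have $dw=\rho^n\,dt\,d\omega$. Write $W\rho^{n/2}=e^{\phi}$, so that $\p_t\phi=N+n-2+g$ with $g=\p_t(q\log\Theta-\Theta)$. The function $g$ is negative only on a bounded interval. Changing $W$ by a bounded factor, we may assume in this step that $g\ge0$, that $g=0$ for $t\ge0$, and that $1+g\asymp\Theta$. We use the identity
\begin{equation}\label{ode}
\int(\p_t\phi+\mu)e^{2\phi}|u|^2dt=-\Re\int e^{2\phi}(\p_tu-\mu u)\bar u\,dt,\qquad\mu\in\R .
\end{equation}

Take $u=S_l$ and $\mu=l$. Then $\|(\Theta+l)^{1/2}WS_l\|\le C\|(\Theta+l)^{-1/2}W\rho^2F_l\|$. Using this for both $q$ and $q+1/2$, and then \eqref{polar}, we get
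\begin{equation}\label{R1}
\|(\Theta+l)WS_l\|+\|W\p_tS_l\|\le C\|W\rho^2F_l\| .
\end{equation}
This holds for every $q$ and every $N>1$.

Next take $u=U_l$ and $\mu=-(l+n-2)$, so that $\p_t\phi+\mu=N-l+g$. If $l<N$, this is at least $c\Theta$. Using the weight $\Theta^{3/2}W$ and then \eqref{R1}, we get
\begin{equation}\label{R2}
\|\Theta^2WU_l\|\le C\|W\rho^2F_l\|,\qquad l<N .
\end{equation}
Both \eqref{R1} and \eqref{R2} also apply to $\nabla U$ in place of $U$.

Now let $l>N$, and put $W'=\Theta^{-1/2}W$. We have $N-l+g\ge c\Theta-l$. So \eqref{ode} with the weight $\Theta^{1/2+b}W$ gives
\[
\|\Theta^{1+b}WU_l\|^2\le Cl\|\Theta^{1/2+b}WU_l\|^2+C\|\Theta^bWS_l\|^2 .
\]
The part of the first term on the right where $\Theta\ge2Cl$ is absorbed by the left side. The rest is at most $C\|l^{3/2+b}W'U_l\|^2$.

For $t\ge0$ we have $\Theta=1$ and $N-l+g\le-cl$. Apply \eqref{ode} to $\chi(t)U_l$, where $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$. This gives
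\[
l\|WU_l\|_{t\ge1}\le C\|WS_l\|+C\|WU_l\|_{0\le t\le1} .
\]
Multiply by $l^{1/2+b}\le l$, and combine with the previous bound and \eqref{R1}. We obtain
\begin{equation}\label{R3}
\|\Theta^{1+b}WU_l\|\le C\|l^{3/2+b}W'U_l\|_{t\le1}+C\|W\rho^2F_l\|,\qquad l>N .
\end{equation}

\emph{Step 3: the estimate on the spheres.} Fix $t\le1$, and let $\beta_l(x)$ be the restriction of $\rho^{l+n-2}U_l$ to $\rho=e^tr(x)$. Note that $\p_t(\rho^{l+n-2}U_l)=\rho^{l+n-2}S_l$. The chain rule gives
\begin{equation}\label{chain}
\nabla\beta_l=\rho^{l+n-2}(\nabla U_l-S_l\nabla\gamma).
\end{equation}
By \eqref{polar}, $\rho\Delta U+2Z\cdot\nabla U=\rho F'+2\omega\cdot\nabla S$. Differentiating once more as in \eqref{chain}, we find
\begin{equation}\label{tang}
\Delta\beta_{l+1}+2Z\cdot\nabla\beta_l=\rho^{l+n-2}\mathcal E_{l+1},
\end{equation}
where, with $\mathsf l$ denoting multiplication by the degree,
\[
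\mathcal E=\rho F'+2\omega\cdot\nabla S-2\nabla\gamma\cdot ZS+\rho\big(-2\nabla\gamma\cdot\nabla S-(\Delta\gamma)S+|\nabla\gamma|^2(\p_t+\mathsf l+n-2)S\big).
\]

Write $\|h\|_\Hc^2=\sum_l\mu_l\|h_l\|^2$. Since $(l/\Theta)^{1/2}\le1+l/\Theta$, we have $\|W'h\|_\Hc\le C\|h\|_{W,1}$. For $t\le1$ we have $\rho\kappa\le C$. Hence, using \eqref{R1} for $U$ and for $\nabla U$,
\begin{align*}
\|W'\mathcal E\|_{\Hc,\,t\le1}&\le C\big(\|W'\rho F'\|_\Hc+\|W'\nabla S\|_\Hc+\|W'\rho^{-1}(1+\mathsf l)S\|_\Hc+\|W'\rho^{-1}\p_tS\|_\Hc\big)\\
&\le C\big(\|W'\rho F'\|_\Hc+\|W'\rho\,\Xi^{-1}\nabla F\|_\Hc+\|W'\rho F\|_\Hc\big)\le C\mathcal F .
\end{align*}

Apply Lemma \ref{pestov} to the $\beta_l$ with $l>N$, the others being replaced by zero. This truncation affects \eqref{tang} only for $l=N-1/2$, where it leaves the extra source $-2Z\cdot\nabla\beta_l$. By \eqref{chain}, \eqref{R2} for $\nabla U$, and \eqref{R1}, this source is controlled by
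\[
\|W'\nabla U_l\|+\|W'\rho^{-1}S_l\|\le C\mathcal F,\qquad l=N-\tfrac12 .
\]
On the spheres, $e^{\psi_l}\rho^{l+n-2}\Theta^{q-1/2}e^{-\Theta}=W'\rho^{n/2}$. So we multiply the inequality of Lemma \ref{pestov} by $\Theta^{2q-1}e^{-2\Theta}$ and integrate over $t\le1$. The result is
\begin{equation}\label{T}
\sum_{l>N}l^3(\tau+l)\|W'U_l\|^2_{t\le1}\le C\mathcal F^2 .
\end{equation}
Since $\tau^{2\eta}l^{2b}\le\tau+l$ and $\tau^\eta\rho\le1$, the estimates \eqref{R2}, \eqref{R3} and \eqref{T} imply \eqref{goal}.
\end{proof}

\section{Determination of the coefficients}\label{S3}

We first move the problem to the unit ball.

\begin{proposition}\label{reduction}
Under the assumptions of Theorem \ref{main}, suppose that $\wt\Lc\ne\Lc$ somewhere in $\Oc(\Lc)$. Then there are admissible operators $P$ and $L=P+f$ that satisfy \textup{(H1)}, \textup{(H2)} and
\begin{enumerate}
\item[\textup{(H3)}] the terms of $P$ of order greater than $m$ are supported in a compact subset of $B_1$,
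\end{enumerate}
and such that $\supp f$ meets $\p B_1$.
\end{proposition}

\begin{proof}
Multiply both operators by $(-1)^m$, so that they are admissible. Put $\mathfrak f=\wt\Lc-\Lc$. Let $O$ be the unbounded component of $\R^n\setminus\supp\mathfrak f$, and let $K=\R^n\setminus O$. Then $\p K\subset\supp\mathfrak f\subset K$. Also $K\subset\overline\Omega$, because $\R^n\setminus\overline\Omega$ is connected. We claim:
\begin{equation}\label{claim}
\text{if $\Lc v=0$ near $K$, then $\wt\Lc u=-\mathfrak fv$ for some $u\in H^{2m}(\R^n)$ supported in $K$.}
\end{equation}

Suppose first that $\Lc v=0$ near $\overline\Omega$. There is a solution $\wt v$ of $\wt\Lc\wt v=0$ in $\Omega$ with the same Cauchy data as $v$. Extend $u=\wt v-v$ by zero. Then $\wt\Lc u=-\mathfrak fv$, and $u=0$ in $O$ by unique continuation.

The general case follows by the Runge argument of Lax and Malgrange \cite{Ma}. Let $g\in L^2$ satisfy $\int g\,\mathfrak fv'=0$ for all solutions $v'$ of $\Lc v'=0$ near $\overline\Omega$. Take $G$ from Proposition \ref{one}(c) for $\Lc$ on a ball containing $\overline\Omega$, and put $z=G^t\mathfrak f^tg$. Then $\Lc^tz=\mathfrak f^tg$, and $z=0$ outside $\overline\Omega$. By unique continuation, $z$ is supported in $K$. If $\Lc v=0$ near $K$, it follows that $\int g\,\mathfrak fv=\langle z,\Lc v\rangle=0$. So $\mathfrak fv$ is an $L^2$ limit of functions $\mathfrak fv'$. The corresponding functions $u$ converge in $H^{2m}$ by \eqref{carl}. This proves \eqref{claim}.

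The connected set $\Oc(\Lc)$ meets both $O$ and $K$, so it contains a point of $\p O$. Choose $x_0\in O$ so close to that point that the closed ball about $x_0$ of radius $\operatorname{dist}(x_0,K)$ lies in $\Oc(\Lc)$. After a translation and a dilation, this ball is $\overline{B_1}$. Thus $\overline{B_1}\cap\Sigma(\Lc)=\emptyset$, $B_1\cap K=\emptyset$, and $\supp\mathfrak f$ meets $\p B_1$.

The Kelvin transform $\mathcal Ku(x)=|x|^{2m-n}u(x/|x|^2)$ is an involution, and $|x|^{-4m}\mathcal K\Delta^m\mathcal K=\Delta^m$; see \cite{GGS}. Put
\[
P=|x|^{-4m}\mathcal K\Lc\mathcal K,\qquad L=|x|^{-4m}\mathcal K\wt\Lc\mathcal K .
\]
These operators equal $\Delta^m$ near the origin, so they are admissible. The transformation preserves the order of a perturbation at each point. This gives (H1), (H3) and the statement about $\supp f$. Finally, (H2) follows from \eqref{claim} applied to $\mathcal Kv$.
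\end{proof}

From now on $P$, $L$ and $f$ satisfy (H1)--(H3), and $E$ is the kernel of Proposition \ref{kernel}. We write
\[
[f](x)=\sum_\alpha\sum_{|\beta|\le m}|\p^\beta f_\alpha(x)| .
\]

\subsection{An operator identity involving the coefficients}
We show that a polynomial bound for $E$ at distance $h$ from the diagonal forces $f$ to be smaller than any power of $h$. The algebraic input is the next lemma. It is a counterpart, at complex frequencies, of the linearized theorem of Sahoo and Salo \cite[Theorem 2.1]{SS}.

\begin{lemma}\label{algebra}
Let $\xi\in\C^n\setminus\{0\}$. Let $A,B,\varphi$ be polynomials in $\zeta\in\C^n$ such that $\deg\varphi\le2m-2$ and $B$ has degree less than $2m$ in $\zeta_n$. If
\begin{equation}\label{symb}
\big((\xi+\zeta)\cdot(\xi+\zeta)\big)^mB-(\zeta\cdot\zeta)^mA+\varphi=0,
\end{equation}
then $A=B=\varphi=0$.
\end{lemma}

\begin{proof}
Put $X=\zeta\cdot\zeta$ and $Y=2\xi\cdot\zeta+\xi\cdot\xi$. The space $\xi^\perp$ has dimension $n-1>n/2$, so it contains a vector $e$ with $e\cdot e=1$. Choose $e'$ with $e\cdot e'=0$ and $2\xi\cdot e'=1$. Then $\C^n$ is the union of the planes
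\[
\zeta=\zeta_0+ze+Ye',\qquad\text{where }\zeta_0\cdot e=0\text{ and }2\xi\cdot\zeta_0+\xi\cdot\xi=0 .
\]
On such a plane $X=z^2+(\zeta_0+Ye')\cdot(\zeta_0+Ye')$, so $\C[z,Y]=\C[X,Y]\oplus z\,\C[X,Y]$. Write $\varphi=\varphi_0+z\varphi_1$ accordingly. Each of $\varphi_0,\varphi_1$ lies in the ideal $((X+Y)^m,X^m)$ of $\C[X,Y]$, and contains only monomials $X^iY^{i'}$ with $2i+i'\le2m-2$.

The ideal is homogeneous. Take the homogeneous part of $\varphi_0$ or $\varphi_1$ of some degree $m+j$, $j\ge0$, and set $Y=1$. It has degree at most $m-2-j$ in $X$, so we may assume $j\le m-2$. It has the form
\[
(X+1)^mp_1(X)-X^mp_2(X),\qquad\deg p_1,\deg p_2\le j .
\]
Hence $(X+1)^mp_1$ and $X^mp_2$ have the same derivative of order $m-1-j$. This derivative has degree at most $2j+1$ and is divisible by $(X+1)^{j+1}X^{j+1}$, so it is zero. Therefore $p_1=p_2=0$, and $\varphi=0$.

The polynomials $X$ and $X+Y$ in $\zeta$ are coprime, so $X^m$ divides $B$. By the degree condition $B=0$, and then $A=0$.
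\end{proof}

\begin{lemma}\label{finite}
For each $J$ there are $q$ and $C$ with the following property. Let $\mathsf A,\mathsf B$ be differential operators of order at most $J$, with smooth coefficients supported in $\overline{B_1}$. Put
\[
\mathcal R=L\mathsf B-\mathsf AP+f=\sum_\gamma\mathcal R_\gamma\p^\gamma .
\]
Then for $1/2\le R\le1$ and $\phi\in C_c^\infty(\{R<|x|<2\})$,
\[
\Big|\int f_\alpha\phi\,dx\Big|\le C\|\phi\|_{C^q}\sum_\gamma\|\mathcal R_\gamma\|_{L^1(|x|>R)} .
\]
\end{lemma}

\begin{proof}
Replacing $(\mathsf B,\mathsf A)$ by $(\mathsf B-\mathsf CP,\mathsf A-L\mathsf C)$ does not change $\mathcal R$. The coefficient of $\p_n^{2m}$ in $P$ is $1$, so by division we may assume that $\mathsf B$ has degree less than $2m$ in $\p_n$.

Regard $L$ and $P$ as given, and list the coefficients of $\mathsf A$, $\mathsf B$ and $f$ as unknowns $u_i$. Give the coefficient of $\p^\alpha$ the weight $t_i=|\alpha|+2m$ in $\mathsf A$ and $\mathsf B$, and the weight $t_i=|\alpha|$ in $f$. By Leibniz's rule, $\mathcal R_\gamma$ is a linear differential expression of order at most $t_i-|\gamma|$ in $u_i$. The terms of exactly this order have constant coefficients. They form a matrix $\mathsf S(\p)$, and $\mathsf S(\xi)$ is the linear map that sends $(A,B,\varphi)$ to the left side of \eqref{symb}.

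By Lemma \ref{algebra}, the maximal minors of $\mathsf S(\xi)$ have no common zero in $\C^n\setminus\{0\}$. By the Nullstellensatz, the ideal they generate contains all monomials of degree at least some $q_0\ge1$. By Cramer's rule, for each $i$ and each $\beta$ with $|\beta|=t_i+q_0$ there are polynomials $\mathsf M_\gamma$ such that
\[
\sum_\gamma\mathsf M_\gamma(\xi)\mathsf S_{\gamma j}(\xi)=\xi^\beta\delta_{ij}\qquad\text{for all }j.
\]
Passing to homogeneous parts, we may take $\mathsf M_\gamma$ homogeneous of degree $q_0+|\gamma|$. Then $\sum_\gamma\mathsf M_\gamma(\p)\mathcal R_\gamma-\p^\beta u_i$ involves only derivatives of the $u_j$ of order less than $t_j+q_0$.

Let $\mathbf u$ be the vector of all these derivatives. We have shown that on $|x|\ge1/2$
\[
\frac{x}{|x|}\cdot\nabla\mathbf u=\mathbf A(x)\mathbf u+\mathbf M(x,\p)(\mathcal R_\gamma),
\]
where the smooth matrix $\mathbf A$ and the differential operator $\mathbf M$ depend only on $L$, $P$ and $J$. Moreover $\mathbf u=0$ for $|x|\ge1$.

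Solve the transposed ordinary differential equation along the rays, with zero data on $|x|=R$ and with source $\phi$ in the component corresponding to $f_\alpha$. The solution $\Phi$ vanishes near $|x|=R$, and $\|\Phi\|_{C^q}\le C_q\|\phi\|_{C^q}$ on $R\le|x|\le2$. Integration by parts gives
\[
\int f_\alpha\phi\,dx=\int_{|x|>R}(\mathcal R_\gamma)\cdot\mathbf M^t\Phi\,dx .
\]
The lemma follows, with $q$ the order of $\mathbf M$.
\end{proof}

\begin{proposition}\label{moments}
Given $M,N_1,N_2>0$ there is $C$ with the following property. If $1/2\le R\le1$, $0<h\le1/4$ and
\begin{equation}\label{shell}
\sum_{|\beta|\le4m}\|\p^\beta E\|_{L^2(|x|>R,\ h\le|x-y|\le2h)}\le Mh^{-N_1},
\end{equation}
then $[f](x)\le Ch^{N_2}$ for $|x|\ge R$.
\end{proposition}

\begin{proof}
Let $\chi_h=\chi(|x-y|/h)$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put
\[
\mathsf b=P_y^t(\chi_hE),\qquad\mathsf a=L_x(\chi_hE)+f_xG .
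\]
By \eqref{eqE}, $\mathsf b=[P_y^t,\chi_h]E$ and $\mathsf a=[L_x,\chi_h]E+(1-\chi_h)f_xG$. So both kernels are supported in $\{|x|\le1,\ |x-y|\le2h\}$. The kernel $\mathsf b$ is smooth, and $\mathsf a$ is pseudodifferential of negative order. Since $L_x$ commutes with $P_y^t$ and $GP=I$, we obtain the operator identity
\begin{equation}\label{identity}
L\mathsf b-\mathsf aP+f=0 .
\end{equation}

Fix an integer $J\ge N_1+N_2+2m+1$, and define
\[
\mathsf B=\sum_{|\alpha|\le J}\frac1{\alpha!}\Big(\int\mathsf b(x,x+w)w^\alpha dw\Big)\p^\alpha .
\]
Define $\mathsf A$ from $\mathsf a$ in the same way. These operators have smooth coefficients supported in $\overline{B_1}$. By \eqref{identity},
\[
\mathcal R:=L\mathsf B-\mathsf AP+f=L(\mathsf B-\mathsf b)-(\mathsf A-\mathsf a)P .
\]
For smooth $v$ we have
\[
(\mathsf b-\mathsf B)v(x)=\int\mathsf b(x,x+w)\Big(v(x+w)-\sum_{|\alpha|\le J}\p^\alpha v(x)\frac{w^\alpha}{\alpha!}\Big)dw,
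\]
and similarly for $\mathsf a-\mathsf A$. The Taylor remainder and all its $x$-derivatives are $O(|w|^{J+1})$. So \eqref{shell} gives
\[
\|\mathcal Rv\|_{L^1(|x|>R)}\le C_vh^{J-N_1-2m}\le C_vh^{N_2+1}.
\]
Taking for $v$ the monomials of degree at most $J+2m$, we get the same bound for each coefficient of $\mathcal R$. By Lemma \ref{finite},
\begin{equation}\label{weak}
\Big|\int f_\alpha\phi\,dx\Big|\le Ch^{N_2+1}\|\phi\|_{C^q},\qquad\phi\in C_c^\infty(\{R<|x|<2\}).
\end{equation}

Let $R\le|x|\le1$ and $|\beta|\le m$, and let $q'$ be a large integer. For $0<\epsilon\le1/4$, scaling and rotation provide a function $\phi$ supported in the ball of radius $\epsilon$ about $x+2\epsilon x/|x|$ such that
\[
\|\phi\|_{C^q}\le C\epsilon^{-n-m-q},\qquad\int p\,\phi=\p^\beta p(x)\quad\text{for all polynomials $p$ of degree at most }q'.
\]
Taylor's formula and \eqref{weak} give
\[
|\p^\beta f_\alpha(x)|\le C\epsilon^{q'-m}+C\epsilon^{-n-m-q}h^{N_2+1}.
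\]
Take $\epsilon=\frac14h^{1/(n+m+q)}$ and $q'\ge m+N_2(n+m+q)$.
\end{proof}

\subsection{Determination of the coefficients}
We now prove a converse: if $f$ is bounded by a fixed power of the radius, then $E$ satisfies a polynomial bound. Put $N_0=3m+1$.

\begin{proposition}\label{bound}
Given $C_0$, there are $\ve,\delta_0,M,N_1>0$ with the following property. Suppose that $0<s\le\delta\le\delta_0$ and
\begin{equation}\label{hyp}
[f]\le C_0\theta_s^{N_0}\quad\text{on }\overline{B_1}.
\end{equation}
Then for every $x_0$ with $1/2\le|x_0|\le1$, the bound \eqref{shell} holds with $R=|x_0|$ and $h=r(x_0)\le1/4$.
\end{proposition}

\begin{proof}
We choose the parameters in this order. First $\tau$ is large. In particular, by (H3), we arrange that $P-\Delta^m$ has order at most $m$ on $|y|\ge1-2/\tau$. Next $\ve$ is so small that Proposition \ref{two} applies and $r\le1/(4\tau)$. Then $d_0\le1/\tau$ is small, and $\delta_0=d_0/2$. Where $d\le d_0$ we have $\theta_s\le Cd_0$. So by \eqref{hyp} we can choose $d_0$ so that
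\begin{equation}\label{small}
[f]\le r^m\quad\text{where }0\le d\le d_0 .
\end{equation}
Below, $C$ is independent of all these parameters. The constant $M$ may depend on $\tau,\ve,d_0$ and $E$, but not on $s$ or $\delta$.

Let $U=\chi(\tau\rho)E$, where $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. Put $N=2m+1/2$. For $0\le i,j\le m$ define
\[
U_{ij}=\Delta_x^i\Delta_y^jU,\qquad W^{ij}=(\rho\,\Theta^{-1-b})^{i+j}\,W_{N,0},\qquad X_{ij}=\|U_{ij}\|_{W^{ij},\ 2(2m-i-j)+2} .
\]
These norms are finite by \eqref{growth}. Proposition \ref{two}, with $W=\Theta^{-1-b}W^{ij}$, gives
\begin{equation}\label{rec}
\tau^\eta X_{ij}\le C(X_{i+1,j}+X_{i,j+1}),\qquad i,j<m .
\end{equation}

We estimate $X_{mj}$ for $j<m$. Write $L=\Delta^m+\sum c_\alpha\p^\alpha$. Then
\[
U_{mj}=\Delta_y^j(L_xU)-\sum_{|\alpha|\le k}c_\alpha(x)\p_x^\alpha U_{0j}.
\]
By \eqref{eqE}, $L_xU$ is the sum of $-\chi f_xG$ and a smooth term supported in $\rho\ge1/(2\tau)$. We have $|\p^\beta G|\le C_\beta\rho^{-n-|\beta|}$ and $N>k+1$. So $\Delta_y^j(L_xU)$ contributes at most $M$ to $X_{mj}$.

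Where $d\ge d_0$ we have $r\ge c\ve d_0^3$. By \eqref{growth} and $a>a_0$, this region also contributes at most $M$.

In the remaining region $d\le d_0$ we claim that, for each relevant $\beta$,
\begin{equation}\label{absorb}
\Xi^{|\alpha|-m-|\beta|}\,|\p^\beta c_\alpha|\le C\Theta^{bm}.
\end{equation}
Since $\Xi\ge1$, this is clear if $|\alpha|\le m$ or $|\beta|>m$. Otherwise $\p^\beta c_\alpha=\p^\beta f_\alpha$ in this region. Then by \eqref{small} and \eqref{ab} the left side is at most
\[
r^m\Xi^{k-m}\le(r\Xi)^{k-m}=(e^{-t}\Theta)^{k-m}\le C\Theta^{(k-m)(1+1/a)}\le C\Theta^{bm},
\]
which proves the claim.

We have $W^{mj}=\Xi^{-m}\Theta^{-bm}W^{0j}$, and $X_{0j}$ contains $2m\ge k$ more derivatives than $X_{mj}$. So Leibniz's rule and \eqref{absorb} give
\[
X_{mj}\le CX_{0j}+M,\qquad j<m .
\]
The same argument with the equation $P_y^tE=0$ gives $X_{im}\le CX_{i0}+M$ for $i<m$. In that case only terms of order at most $m$ occur when $d(x)\le d_0$, because then $|y|\ge1-2/\tau$ on the support of $U$.

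Summing \eqref{rec}, we find that $X=\sum_{i,j<m}X_{ij}$ satisfies $\tau^\eta X\le CX+M$. For large $\tau$ it follows that $X_{00}\le M$.

Finally, $r$ is a decreasing function of $|x|$. So on the set in \eqref{shell} we have $t\ge0$, $\Theta=1$ and $U=E$. Thus \eqref{shell} holds with $N_1=N+n/2+4m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\wt\Lc\ne\Lc$ somewhere in $\Oc(\Lc)$, and take $P$, $L$ and $f$ from Proposition \ref{reduction}. The coefficients of $f$ are smooth and vanish outside $\overline{B_1}$, so $[f]\le C_1d^{N_0}$ on $\overline{B_1}$.

We have $\theta_s\ge cd$ in each of two cases: when $s=\delta$ and $d\ge0$, and when $s\le\delta$ and $d\ge2\delta$. Here $c$ is independent of $s$ and $\delta$. Put $C_0=C_1c^{-N_0}$. Then \eqref{hyp} holds for $s=\delta$, and for every $s\le\delta$ it holds at the points where $d\ge2\delta$.

Take $\ve$ and $\delta_0$ from Proposition \ref{bound}, and let $\delta\le\delta_0$ be small. Suppose that \eqref{hyp} holds for some $s\le\delta$. By Propositions \ref{bound} and \ref{moments}, there is $C_2$, independent of $s$ and $\delta$, such that
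\[
[f]\le C_2\theta_s^{2N_0+1}\quad\text{where }0\le d\le2\delta .
\]
In this region $\theta_s\le C\delta\le1$. Also $\theta_{s/2}\ge\theta_s^2/2$. Indeed, if $d\le\delta$ then $\theta_{s/2}=\theta_s^2/(2s)$, and if $d\ge\delta$ then $\theta_{s/2}\ge\theta_s/2$. Hence
\[
[f]\le2^{N_0}CC_2\,\delta\,\theta_{s/2}^{N_0}\quad\text{where }0\le d\le2\delta .
\]
Fix $\delta$ so small that $2^{N_0}CC_2\delta\le C_0$. Then \eqref{hyp} for $s$ implies \eqref{hyp} for $s/2$. By induction it holds for $s=2^{-j}\delta$, for all $j$.

Where $d<\delta$ we have $\theta_s\to0$ as $s\to0$, so $f=0$ there. This contradicts the fact that $\supp f$ meets $\p B_1$. Therefore $\wt\Lc=\Lc$ in $\Oc(\Lc)$.

In particular, the connected unbounded set $\Oc(\Lc)$ does not meet $\Sigma(\wt\Lc)$, so $\Oc(\Lc)\subset\Oc(\wt\Lc)$. Interchanging the two operators gives the reverse inclusion.
\end{proof}

\begin{thebibliography}{99}

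\bibitem{BG1} S. Bhattacharyya and T. Ghosh, \emph{Inverse boundary value problem of determining up to a second order tensor appear in the lower order perturbation of a polyharmonic operator}, J. Fourier Anal. Appl. 25 (2019); arXiv:1706.03823.

\bibitem{BG2} S. Bhattacharyya and T. Ghosh, \emph{An inverse problem on determining second order symmetric tensor for perturbed biharmonic operator}, Math. Ann. 384 (2022); arXiv:2010.00192.

\bibitem{BKS} S. Bhattacharyya, V. P. Krishnan and S. K. Sahoo, \emph{Unique determination of anisotropic perturbations of a polyharmonic operator from partial boundary data}, arXiv:2111.07610.

\bibitem{BK} S. Bhattacharyya and P. Kumar, \emph{Local data inverse problem for the polyharmonic operator with anisotropic perturbations}, arXiv:2307.10608.

\bibitem{BFG} R. M. Brown, D. Faraco and L. D. Gauthier, \emph{Recovering nonsmooth coefficients for higher-order perturbations of a polyharmonic operator}, arXiv:2501.01858.

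\bibitem{CFKU} C. I. C\^arstea, A. Feizmohammadi, K. Krupchyk and G. Uhlmann, \emph{The anisotropic Calder\'on problem and its linearizations from local boundary measurements}, arXiv:2612.32591.

\bibitem{GGS} F. Gazzola, H.-C. Grunau and G. Sweers, \emph{Polyharmonic boundary value problems}, Lecture Notes in Math. 1991, Springer, 2010.

\bibitem{GK} T. Ghosh and V. P. Krishnan, \emph{Determination of lower order perturbations of the polyharmonic operator from partial boundary data}, Appl. Anal. 95 (2016).

\bibitem{KLU1} K. Krupchyk, M. Lassas and G. Uhlmann, \emph{Determining a first order perturbation of the biharmonic operator by partial boundary measurements}, J. Funct. Anal. 262 (2012), 1781--1801.

\bibitem{KLU2} K. Krupchyk, M. Lassas and G. Uhlmann, \emph{Inverse boundary value problems for the perturbed polyharmonic operator}, Trans. Amer. Math. Soc. 366 (2014), 95--112.

\bibitem{Ma} B. Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier 6 (1955--56), 271--355.

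\bibitem{OAI} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint (2026), github.com/openai/math.

\bibitem{PS} G. P. Paternain and M. Salo, \emph{Carleman estimates for geodesic X-ray transforms}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

\bibitem{Pr} M. H. Protter, \emph{Unique continuation for elliptic equations}, Trans. Amer. Math. Soc. 95 (1960), 81--91.

\bibitem{SS} S. K. Sahoo and M. Salo, \emph{The linearized Calder\'on problem for polyharmonic operators}, J. Differential Equations 360 (2023); arXiv:2207.05803.

\end{thebibliography}
\end{document}
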